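\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\MA}{\mathsf{MA}}
\DeclareMathOperator{\gma}{\mathsf{GMA}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\s}{\subseteq}

\subjclass[2010]{Primary 03E02; Secondary 03E35, 03E17}
\title[Positive Ramsey relations over partitions]
{Positive Ramsey relations over partitions:\\ Short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

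\begin{document}
\begin{abstract}
Kojman, Rinot and Stepr\={a}ns used two notions of forcing to derive positive
Ramsey relations over partitions from Martin's Axiom and its generalization.
We give shorter proofs of their theorems. The relation over partitions with
finite-to-one fibers follows in a few lines from $\mathfrak b>\aleph_1$, and is
in fact equivalent to this inequality. The other relations, including the one in
their duality theorem, come from a single notion of forcing and a single
amalgamation lemma.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Ramsey relations}
By Ramsey's theorem \cite{ramsey}, every coloring of the pairs of natural numbers
by two colors is constant on the pairs from some infinite set; in symbols,
$\aleph_0\rightarrow(\aleph_0)^2_2$. Sierpi\'nski \cite{sier} refuted the
corresponding statement for $\aleph_1$. Todor\v{c}evi\'c \cite{tod} went much
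further: for every infinite regular $\lambda$, he colored the pairs from
$\lambda^+$ by $\lambda^+$ colors so that each subset of size $\lambda^+$ realizes
all of them. These are theorems of $\zfc$, so a positive relation at such a
cardinal calls for a weaker notion of homogeneity.

\subsection{Ramsey relations over partitions}
Such a notion comes from the work of Chen-Mertens, Kojman and Stepr\={a}ns
\cite{cks}. One fixes a \emph{partition} $p:[\lambda^+]^2\rightarrow\lambda$,
whose preimages of points are called \emph{cells}, and examines a \emph{coloring}
$c:[\lambda^+]^2\rightarrow\lambda$ one cell at a time. For $X\s\lambda^+$ and
$j<\lambda$, write
$$\Gamma_j(X):=\{c(\alpha,\beta)\mid(\alpha,\beta)\in[X]^2\ \&\ p(\alpha,\beta)=j\}.$$
The set $X$ is \emph{$(p,c)$-homogeneous} iff $|\Gamma_j(X)|\le1$ for all $j$.
The relation $\omega_1\rightarrow_p[\omega_1]^2_{\omega,\text{finite}}$ says that
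each $c:[\omega_1]^2\rightarrow\omega$ admits an uncountable $X$ for which all the
sets $\Gamma_j(X)$ are finite.

Answering questions from \cite{cks}, Kojman, Rinot and Stepr\={a}ns \cite{krs1}
showed that forcing axioms imply positive relations over suitable partitions.
Their sequels \cite{krs2,krs3} study negative relations and the interaction with
Luzin sets.

\subsection{The results}
We reprove the two main theorems of \cite{krs1}. The terms in them are defined in
Section~\ref{prel}.

\begin{thma}[\cite{krs1}]\leavevmode
\begin{enumerate}
\item Assume $\lambda^{<\lambda}=\lambda$ and $\gma_{\lambda^+}$. For some
$p:[\lambda^+]^2\rightarrow\lambda$, each $c:[\lambda^+]^2\rightarrow\lambda$
admits a decomposition $\lambda^+=\biguplus_{i<\lambda}X_i$ with
$|\Gamma_j(X_i)|=1$ for all $i,j<\lambda$.
\item Assume $\MA_{\aleph_1}(K)$, and let $p:[\omega_1]^2\rightarrow\omega$ have
finite-to-one fibers. Each $c:[\omega_1]^2\rightarrow\omega$ admits a
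decomposition $\omega_1=\biguplus_{i<\omega}X_i$ with $\Gamma_j(X_i)$ finite for
all $i,j<\omega$.
\end{enumerate}
\end{thma}

\begin{thmb}[\cite{krs1}] Assume $\MA_{\aleph_1}(K)$. A partition
$p:[\omega_1]^2\rightarrow\omega$ satisfies
$\omega_1\rightarrow_p[\omega_1]^2_{\omega,\mathrm{finite}}$ iff
$p\restriction[X]^2$ witnesses $\U(\omega_1,\omega_1,\omega,\omega)$ for some
uncountable $X\s\omega_1$.
\end{thmb}

We also obtain the more detailed forms of Theorem~A given in
\cite[Theorems 3.5 and 3.7]{krs1}. The proofs there, which are the only ones we
know of, analyze two notions of forcing. The first serves Clause~(1) of Theorem~A,
and the second serves Clause~(2) and Theorem~B. We make three simplifications.

First, Clause~(2) needs no forcing construction. Each fiber of $p$ gives a
function from $\omega$ to $\omega$, and it is enough to dominate these
$\aleph_1$ functions (Theorem~\ref{bounding}).

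Second, for Clause~(1) we keep the first forcing of \cite{krs1} but shorten its
analysis. The original proof of the chain condition stabilizes five parameters and
then locates, case by case, a hypothetical pair of conflicting edges. We show
instead that $p$ is injective on one rectangle, after which two conditions
amalgamate regardless of the colors between them (Lemma~\ref{amalgam}).

Third, the second forcing is not needed for Theorem~B either. Split the $j$th cell
of $p$ into at most $4^j$ cells according to initial segments of distinct reals.
The first forcing and the same lemma then apply to the refined partition
(Theorem~\ref{unbounded}). This also improves ``finite'' to ``at most $4^j$''.

Several ingredients are borrowed. The partition of Proposition~\ref{exists}, the
forcing $\mathbb Q(p,c)$, what we call the trace of a condition, and the density
argument in Claim~\ref{dense} all come from \cite{krs1}. Injectivity on rectangles
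appears in \cite[Lemma~2.5]{krs3}, as a property of a special partition built from
$\mathfrak d=\aleph_1$. Separating the points of a finite set by initial segments
of reals is a classical device, familiar from the Engelking--Kar{\l}owicz theorem
\cite{ek}.

\section{Preliminaries}\label{prel}
We fix an infinite cardinal $\lambda$ with $\lambda^{<\lambda}=\lambda$; the case
$\lambda=\omega$ is included. Then $\lambda$ is regular and
$(\lambda^+)^{<\lambda}=\lambda^+$. A set is \emph{small} iff its size is less
than $\lambda$. For sets of ordinals, $[A]^2$ is
$\{(\alpha,\beta)\in A\times A\mid\alpha<\beta\}$, and $a<b$ means that each member
of $a$ lies below each member of $b$. We write $E^{\lambda^+}_\lambda$ for
$\{\delta<\lambda^+\mid\cf(\delta)=\lambda\}$. The \emph{bounding number}
$\mathfrak b$ is the least size of a subset of ${}^\omega\omega$ that is unbounded
under eventual domination, $\le^*$.

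\begin{defn}[\cite{krs1}] The \emph{fibers} of
$p:[\lambda^+]^2\rightarrow\lambda$ are the maps
$p(\cdot,\beta):\beta\rightarrow\lambda$. This explains the terms \emph{injective
fibers} and \emph{finite-to-one fibers}. In addition, $p$ has:
\begin{itemize}
\item \emph{almost-disjoint fibers} iff
$p[\beta\times\{\beta\}]\cap p[\beta\times\{\beta'\}]$ is small whenever
$\beta<\beta'<\lambda^+$;
\item \emph{Cohen fibers} iff each injection from a small subset of $\lambda^+$ to
$\lambda$ is extended by $p(\cdot,\beta)$ for cofinally many $\beta<\lambda^+$.
\end{itemize}
\end{defn}

\begin{prop}[{\cite[Proposition~2.3]{krs1}}]\label{exists}
Some $p:[\lambda^+]^2\rightarrow\lambda$ has injective, almost-disjoint and Cohen
fibers.
\end{prop}
\begin{proof} The tree ${}^{<\lambda}2$ has $\lambda$ nodes and at least
$\lambda^+$ branches. So there are sets $Z_\beta\s\lambda$ of size $\lambda$, for
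$\beta<\lambda^+$, with small pairwise intersections. List the injections from
small subsets of $\lambda^+$ to $\lambda$ as
$\langle g_\beta\mid\beta<\lambda^+\rangle$, repeating each one cofinally often.
Let $p(\cdot,\beta)$ be an injection that extends $g_\beta\restriction\beta$ and
maps the rest of $\beta$ into $Z_\beta\setminus\im(g_\beta)$. The fibers are Cohen
by the choice of the list. They are almost-disjoint since the range of
$p(\cdot,\beta)$ lies in $Z_\beta\cup\im(g_\beta)$.
\end{proof}

\begin{defn}[\cite{lhr}]\label{defU} For an uncountable $X\s\omega_1$, a map
$p:[X]^2\rightarrow\omega$ \emph{witnesses} $\U(\omega_1,\omega_1,\omega,\omega)$
iff, for all $k,n<\omega$, each uncountable family $\mathcal A$ of pairwise
disjoint $k$-element subsets of $X$ has an uncountable subfamily $\mathcal B$ such
that $p>n$ on $a\times b$ for all $a<b$ in $\mathcal B$.
\end{defn}

A poset has \emph{Property~K} iff each uncountable set of conditions has an
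uncountable subset of pairwise compatible ones. It is
\emph{$\lambda^+$-stationary-cc} iff each sequence of conditions
$\langle q_\delta\mid\delta<\lambda^+\rangle$ admits a club $D\s\lambda^+$ and a
regressive map $h$ on $D\cap E^{\lambda^+}_\lambda$ such that $q_\gamma$ and
$q_\delta$ are compatible whenever $h(\gamma)=h(\delta)$.

\begin{defn} $\MA_{\aleph_1}(K)$ says that any $\aleph_1$ dense subsets of a poset
with Property~K are met by one filter. $\gma_{\lambda^+}$ (see \cite{shelah}; we
use the formulation of \cite{krs1}) says that any $\lambda^+$ dense subsets of a
poset $\mathbb Q$ are met by one filter, provided that:
\begin{enumerate}
\item[(a)] $|\mathbb Q|<2^\lambda$;
\item[(b)] compatible pairs and decreasing sequences of length $<\lambda$ have
greatest lower bounds;
\item[(c)] $\mathbb Q$ is $\lambda^+$-stationary-cc.
\end{enumerate}
\end{defn}

The following is standard.

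\begin{fact}\label{standard} $\gma_{\lambda^+}$ implies $2^\lambda>\lambda^+$, and
$\MA_{\aleph_1}(K)$ implies $\mathfrak b>\aleph_1$.
\end{fact}
\begin{proof} The poset ${}^{<\lambda}\lambda$ has size $\lambda$ and satisfies
(a)--(c). Applied to it, $\gma_{\lambda^+}$ gives an element of
${}^\lambda\lambda$ different from any $\lambda^+$ given ones. Hechler forcing is
$\sigma$-centered, so it has Property~K. Applied to it, $\MA_{\aleph_1}(K)$ gives a
$\le^*$-bound for any $\aleph_1$ given elements of ${}^\omega\omega$.
\end{proof}

\section{Relations over partitions}

\begin{defn}[\cite{krs1}] Given $p,c:[\lambda^+]^2\rightarrow\lambda$, let
$\mathbb Q(p,c)$ consist of the functions $f$ from a small subset of $\lambda^+$ to
$\lambda$ such that every class $f^{-1}\{i\}$ is $(p,c)$-homogeneous. The order is
reverse inclusion.
\end{defn}

Define the \emph{trace} of a partial function $f$ from $\lambda^+$ to $\lambda$ by
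$$T(f):=\{(f(\alpha),p(\alpha,\beta),c(\alpha,\beta))\mid
(\alpha,\beta)\in[\dom(f)]^2\ \&\ f(\alpha)=f(\beta)\}.$$
The classes of $f$ are homogeneous iff, within $T(f)$, the first two coordinates
determine the third.

A failure of homogeneity involves at most four ordinals. Hence the union of a
directed set of conditions has homogeneous classes. Each
$D_\beta:=\{f\in\mathbb Q(p,c)\mid\beta\in\dom(f)\}$ is dense, since a new ordinal
may be given an unused value. So, if a filter $G$ meets all the $D_\beta$, then the
classes of $\bigcup G$ decompose $\lambda^+$ into $\lambda$ many
$(p,c)$-homogeneous sets.

Both of our chain conditions rest on the next observation.

\begin{lemma}\label{amalgam} Let $f,g\in\mathbb Q(p,c)$ have domains $s\cup a$ and
$s\cup b$, where $s<a\cup b$ and $a<b$. Suppose that:
\begin{itemize}
\item $f\restriction s=g\restriction s$ and $T(f)=T(g)$;
\item $p$ is injective on $a\times b$, and $p[a\times b]$ is disjoint from
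$p[[\dom(g)]^2]$.
\end{itemize}
Then $f\cup g\in\mathbb Q(p,c)$.
\end{lemma}
\begin{proof} Every triple in $T(f\cup g)\setminus T(g)$ comes from a pair in
$a\times b$. The middle coordinates of these triples are pairwise distinct, and
none of them is a middle coordinate in $T(g)$. So the first two coordinates still
determine the third.
\end{proof}

Clause~(1) of Theorem~A is obtained by applying the following theorem to the
partition of Proposition~\ref{exists}.

\begin{thm}\label{main} Assume $\gma_{\lambda^+}$, and let
$p:[\lambda^+]^2\rightarrow\lambda$ have injective and almost-disjoint fibers. Each
$c:[\lambda^+]^2\rightarrow\lambda$ admits a decomposition
$\lambda^+=\biguplus_{i<\lambda}X_i$ into $(p,c)$-homogeneous sets. If $p$ also has
Cohen fibers, we may arrange that $|X_i|=\lambda^+$ and $p[[X_i]^2]=\lambda$ for
all $i<\lambda$.
\end{thm}
\begin{proof} The poset $\mathbb Q:=\mathbb Q(p,c)$ has size $\lambda^+$, which is
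less than $2^\lambda$ by Fact~\ref{standard}. The greatest lower bounds required
in (b) are given by unions.

\begin{claim} $\mathbb Q$ is $\lambda^+$-stationary-cc.
\end{claim}
\begin{proof} Let $\langle f_\delta\mid\delta<\lambda^+\rangle$ be a sequence of
conditions, and write $d_\delta:=\dom(f_\delta)$. Fix
$\delta\in E^{\lambda^+}_\lambda$ for the moment. As the fibers are
almost-disjoint, the set
$$J_\delta:=p[[d_\delta]^2]\cup\bigcup_{(\beta,\beta')\in[d_\delta]^2}
\bigl(p[\beta\times\{\beta\}]\cap p[\beta\times\{\beta'\}]\bigr)$$
is small. As the fibers are injective, fewer than $\lambda$ ordinals
$\alpha<\delta$ satisfy $p(\alpha,\beta)\in J_\delta$ for some
$\beta\in d_\delta\setminus\delta$. So there is $\epsilon_\delta<\delta$ such that
$d_\delta\cap\delta\s\epsilon_\delta$ and $p$ takes no value from $J_\delta$ on the
rectangle
$$R_\delta:=[\epsilon_\delta,\delta)\times(d_\delta\setminus\delta).$$
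Then $p$ is injective on $R_\delta$. Indeed, each fiber is injective, and a value
taken on $R_\delta$ by two different fibers would belong to $J_\delta$.

For each $\epsilon<\lambda^+$, the set
$\{(f\restriction\epsilon,T(f))\mid f\in\mathbb Q\}$ has size at most
$\lambda^{<\lambda}=\lambda$. Fix an injection $k_\epsilon$ from it to $\lambda$.
Using ordinal arithmetic, put
$$h(\delta):=\lambda\cdot\epsilon_\delta+
k_{\epsilon_\delta}(f_\delta\restriction\epsilon_\delta,T(f_\delta)).$$
Let $D$ be the club of all $\delta<\lambda^+$ such that $\lambda\cdot\delta=\delta$
and $d_\gamma\s\delta$ for all $\gamma<\delta$. Then $h$ is regressive on
$D\cap E^{\lambda^+}_\lambda$.

Suppose that $\gamma<\delta$ are in $D\cap E^{\lambda^+}_\lambda$ and
$h(\gamma)=h(\delta)$. Then $\epsilon_\gamma$ and $\epsilon_\delta$ have a common
value $\epsilon$, and $f_\gamma,f_\delta$ have the same trace and the same
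restriction to $\epsilon$. Put $s:=d_\delta\cap\epsilon$,
$a:=d_\gamma\setminus\epsilon$ and $b:=d_\delta\setminus\delta$. Then
$d_\gamma=s\cup a$, $d_\delta=s\cup b$ and $a\times b\s R_\delta$. By
Lemma~\ref{amalgam}, $f_\gamma\cup f_\delta$ is a condition.
\end{proof}

Thus $\gma_{\lambda^+}$ supplies a filter meeting every $D_\beta$, which proves the
first assertion. For the second, let the filter also meet the following
$\lambda^+$ sets.

\begin{claim}\label{dense} Suppose that $p$ has Cohen fibers. For all
$i,j<\lambda$ and $\epsilon<\lambda^+$, there are densely many $f\in\mathbb Q$ with
$f^{-1}\{i\}\nsubseteq\epsilon$ and $j\in p[[f^{-1}\{i\}]^2]$.
\end{claim}
\begin{proof} Let $f\in\mathbb Q$ and $a:=f^{-1}\{i\}$. For any injection
$g:a\rightarrow\lambda\setminus p[[a]^2]$, there is $\beta$ above $\epsilon$ and
above $\dom(f)$ with $g\s p(\cdot,\beta)$. Then $f\cup\{(\beta,i)\}$ is a
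condition, because the pairs in $a\times\{\beta\}$ lie in distinct cells that
$[a]^2$ does not meet. One such step makes the $i$th class nonempty and not
contained in $\epsilon$. If its pairs still miss the $j$th cell, take a second step
with $j\in\im(g)$.
\end{proof}
This completes the proof.
\end{proof}

In view of Fact~\ref{standard}, the next theorem gives Clause~(2) of Theorem~A.

\begin{thm}\label{bounding} Assume $\mathfrak b>\aleph_1$, and let
$p:[\omega_1]^2\rightarrow\omega$ have finite-to-one fibers. Each
$c:[\omega_1]^2\rightarrow\omega$ admits a decomposition
$\omega_1=\biguplus_{i<\omega}X_i$ with $\Gamma_j(X_i)$ finite for all
$i,j<\omega$.
\end{thm}
\begin{proof} For $\beta<\omega_1$, define $g_\beta:\omega\rightarrow\omega$ by
$$g_\beta(j):=\max\bigl(\{0\}\cup
\{c(\alpha,\beta)\mid\alpha<\beta\ \&\ p(\alpha,\beta)=j\}\bigr).$$
Fix $g$ with $g_\beta\le^*g$ for all $\beta$. Put $\beta$ in $X_i$ for the least
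$i$ such that $g_\beta(j)\le g(j)+i$ for all $j$. Then no element of
$\Gamma_j(X_i)$ exceeds $g(j)+i$.
\end{proof}

This proves Theorem~A. We next treat the wider class of partitions that occurs in
Theorem~B.

\begin{thm}\label{unbounded} Assume $\MA_{\aleph_1}(K)$, and let
$p:[\omega_1]^2\rightarrow\omega$ witness $\U(\omega_1,\omega_1,\omega,\omega)$.
Each $c:[\omega_1]^2\rightarrow\omega$ admits a decomposition
$\omega_1=\biguplus_{i<\omega}X_i$ with $|\Gamma_j(X_i)|\le4^j$ for all
$i,j<\omega$.
\end{thm}
\begin{proof} Fix distinct $r_\alpha\in{}^\omega2$ for $\alpha<\omega_1$, and let
$$\hat p(\alpha,\beta):=\bigl(r_\alpha\restriction p(\alpha,\beta),\
r_\beta\restriction p(\alpha,\beta)\bigr).$$
We identify the countably many possible values of $\hat p$ with natural numbers.
The $j$th cell of $p$ is a union of at most $4^j$ cells of $\hat p$, so any
decomposition into countably many $(\hat p,c)$-homogeneous sets will do. It
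therefore suffices to show that $\mathbb Q(\hat p,c)$, with $\lambda=\omega$, has
Property~K.

For each condition $f$, choose $n_f<\omega$ such that $p<n_f$ on $[\dom(f)]^2$ and
$\alpha\mapsto r_\alpha\restriction n_f$ is injective on $\dom(f)$. By the
$\Delta$-system lemma and the pigeonhole principle, any uncountable set of
conditions contains distinct $f_\xi$, for $\xi<\omega_1$, such that:
\begin{itemize}
\item $\dom(f_\xi)=s\cup a_\xi$, where $s<a_\xi<a_\eta$ whenever $\xi<\eta$;
\item $|a_\xi|$, $f_\xi\restriction s$, $T(f_\xi)$ and $n:=n_{f_\xi}$ do not depend
on $\xi$.
\end{itemize}
By the hypothesis on $p$, we may thin out so that $p>n$ on $a_\xi\times a_\eta$
whenever $\xi<\eta$. For $(\alpha,\beta)\in a_\xi\times a_\eta$, the value
$\hat p(\alpha,\beta)$ is then a pair of sequences of length greater than $n$. So
it does not belong to $\hat p[[\dom(f_\eta)]^2]$, and it determines $\alpha$ within
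$a_\xi$ and $\beta$ within $a_\eta$. By Lemma~\ref{amalgam}, $f_\xi$ and $f_\eta$
are compatible.
\end{proof}

The hypothesis of Theorem~\ref{bounding} cannot be weakened. To see this, we use
the classical fact that some $p:[\omega_1]^2\rightarrow\omega$ has injective
fibers, any two of which differ at only finitely many points of their common domain
(see the proof of \cite[Theorem~II.5.9]{kunen}).

\begin{prop} If $\mathfrak b=\aleph_1$, then
$\omega_1\rightarrow_p[\omega_1]^2_{\omega,\mathrm{finite}}$ fails for every such
$p$.
\end{prop}
\begin{proof} Fix a $\le^*$-increasing, unbounded sequence
$\langle g_\beta\mid\beta<\omega_1\rangle$ of increasing functions, and let
$c(\alpha,\beta):=g_\beta(p(\alpha,\beta))$. Suppose that $X$ is uncountable and
that $g(j)<\omega$ bounds $\Gamma_j(X)$ for each $j$. Let $A$ consist of the first
$\omega$ elements of $X$, pick $\gamma\in X$ above $A$, and consider the infinite
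set $J:=p[A\times\{\gamma\}]$.

For $\beta\in X\setminus\gamma$, all but finitely many $j\in J$ belong to
$p[A\times\{\beta\}]$, and these satisfy $g_\beta(j)\le g(j)$. As $g_\beta$ is
increasing, it is eventually dominated by $n\mapsto g(\min(J\setminus n))$. Since
$X$ is cofinal, this one function bounds the whole sequence, a contradiction.
\end{proof}

We conclude with Theorem~B.

\begin{cor} Under $\MA_{\aleph_1}(K)$, the following conditions on
$p:[\omega_1]^2\rightarrow\omega$ are equivalent:
\begin{enumerate}
\item $\omega_1\rightarrow_p[\omega_1]^2_{\omega,\mathrm{finite}}$;
\item $p\restriction[X]^2$ witnesses $\U(\omega_1,\omega_1,\omega,\omega)$ for some
uncountable $X\s\omega_1$.
\end{enumerate}
\end{cor}
\begin{proof} $(1)\implies(2)$: Apply (1) to a coloring $c$ with injective fibers,
obtaining an uncountable $X$. For $\beta\in X$ and $j<\omega$, the set
$\{\alpha\in X\cap\beta\mid p(\alpha,\beta)=j\}$ is finite, since $c(\cdot,\beta)$
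injects it into $\Gamma_j(X)$. Let $\mathcal A$ and $n$ be as in
Definition~\ref{defU}. For $b\in\mathcal A$, the set
$$F(b):=b\cup\bigcup_{\beta\in b}\{\alpha\in X\cap\beta\mid p(\alpha,\beta)\le n\}$$
is thus finite. Choose an uncountable $\mathcal B\s\mathcal A$ such that
$\langle F(b)\mid b\in\mathcal B\rangle$ is a $\Delta$-system, and discard the
finitely many members of $\mathcal B$ that meet its root. If $a<b$ are in
$\mathcal B$, then $a\cap F(b)=\emptyset$, and so $p>n$ on $a\times b$.

$(2)\implies(1)$: Given a coloring, identify $X$ with $\omega_1$ by the order
isomorphism, apply Theorem~\ref{unbounded}, and take an uncountable piece.
\end{proof}

\begin{remark} The last paragraph of \cite[\S3]{krs1} reports, citing
\cite[Corollary~29]{cks}, that $\MA_{\omega_1}(\sigma\text{-linked})$ is consistent
with $\omega_1\nrightarrow_p[\omega_1]^2_\omega$ holding for every
$p:[\omega_1]^2\rightarrow\omega$. This negative relation asks for a coloring such
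that each uncountable $X$ has $\Gamma_j(X)=\omega$ for some $j$. Since
$\MA_{\omega_1}(\sigma\text{-linked})$ implies $\mathfrak b>\aleph_1$,
Theorem~\ref{bounding} shows that the statement cannot hold in the generality
reported there: under that axiom, the negative relation fails for every $p$ with
finite-to-one fibers. Theorems A and B do not depend on that statement.
\end{remark}

\end{document}
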